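\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{question}[subsection]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\KK}{\mathcal{K}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\len}{length}

\begin{document}

\title[The Milnor algebra and the singular locus]
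{The regularity of the Milnor algebra and the dimension of the singular locus of a hypersurface in $\PP^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14J70, 13D02; Secondary 13D45, 13P10, 32S05}
\keywords{Jacobian ideal, Milnor algebra, Castelnuovo-Mumford regularity, non-isolated singularities, doubly exponential bounds}

\begin{abstract}
Let $V(f)\subseteq\PP^n$ be a complex hypersurface of degree $d$ whose singular locus has dimension $s\geq1$. We show that the regularity of the Milnor algebra $M(f)$ can be doubly exponential in $s$, even when $V(f)$ is normal and singular only along a linear space. In our examples the exponent of $d$ grows like $\lambda^s$, where $\lambda=1.521\ldots$, which exceeds the rate $\sqrt2$ obtained by Yap for arbitrary ideals. An upper bound of the same shape holds with the golden ratio in place of $\lambda$. For $s=1$ and $s=2$ we find the exact order of the largest regularity in every $\PP^n$: it is $d^{n-1}$.
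\end{abstract}

\maketitle

\section{Introduction}
Let $f$ be a form of degree $d$ in $S=\C[x_0,\ldots,x_n]$. Its partial derivatives generate the Jacobian ideal $J_f$, which defines the singular scheme $\Sigma$ of $V(f)\subseteq\PP^n$. The quotient $M(f)=S/J_f$ is the Milnor algebra. Its Castelnuovo-Mumford regularity $\reg M(f)$ bounds the degrees needed to generate the vector fields tangent to $V(f)$. It also bounds the stability threshold $st(f)$, the degree from which the Hilbert function of $M(f)$ is polynomial, since $st(f)\leq\reg M(f)+1$.

When $\Sigma$ is empty or finite, $\reg M(f)$ is at most the degree $T=(n+1)(d-2)$ of the Hessian. Bus\'e, Dimca, Schenck and Sticlaru \cite{BDSS} extended this bound to several classes with $\dim\Sigma>0$. They also found surfaces in $\PP^3$ with regularity at least $(d^2+d-8)/3$, and cones over these surfaces give quadratic growth in every $\PP^n$. They asked for upper bounds valid for all reduced hypersurfaces. We study the problem in the following form.

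\begin{definition}
For $1\leq s\leq n-2$, let $\rho_{n,s}(d)$ be the largest value of $\reg M(f)$ among hypersurfaces of degree $d$ in $\PP^n$ with $\dim\Sigma\leq s$. The case $s=n-2$ is that of all reduced hypersurfaces.
\end{definition}

\begin{question}\label{q:main}
How does $\rho_{n,s}(d)$ grow with $d$?
\end{question}

We write $a\ll b$ if $a\leq Cb$ for a constant $C$ depending only on the number of variables, and $a\asymp b$ if $a\ll b\ll a$. Two sequences will appear:
\begin{align*}
&F_0=0,\quad F_1=1,&&F_{s+2}=F_{s+1}+F_s,\\
&G_1=G_2=1,\quad G_3=2,&&G_{s+3}=G_{s+1}+2G_s.
\end{align*}
The Fibonacci numbers $F_s$ grow like $(1.618\ldots)^s$. By induction $G_s\geq\lambda^{s-2}$, where $\lambda=1.521\ldots$ is the real root of $\lambda^3=\lambda+2$. Our main result, proved in \S4, is that the true growth is doubly exponential.

\medskip
\noindent{\bf Theorem:} Let $1\leq s\leq n-4$. For every large $d$ there is a normal hypersurface of degree $d$ in $\PP^n$, singular exactly along a linear space of dimension $s$, with
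\[
\reg M(f)\gg d^{\,G_s\max\{1,\,n-s-4\}}.
\]

\medskip
To measure these examples, we prove in \S2 that $\rho_{n,s}(d)\ll d^{(n-s)F_s+F_{s-1}}$. For the class of all reduced hypersurfaces in $\PP^n$, $n\geq5$, we thus have
\[
d^{\lambda^{n-6}}\ll\rho_{n,n-2}(d)\ll d^{F_n}.
\]
For $s\leq4$ we have $F_s=G_s$, so the upper and lower exponents differ by a constant independent of $n$. In the first two cases beyond isolated singularities, \S3 gives the exact order.

\medskip
\noindent{\bf Theorem:} If $s\in\{1,2\}$ and $n\geq s+2$, then $\rho_{n,s}(d)\asymp d^{n-1}$. This order is reached by hypersurfaces singular along a single line. In particular, the largest regularity for reduced threefolds in $\PP^4$ has order $d^3$.
\medskip

For arbitrary ideals the corresponding question is classical, see \cite{BM}. The bound of Caviglia and Sbarra \cite{CS}, applied to $J_f$, has exponent $(n-s)2^s$; refinements are in \cite{CF,CFN,CDS}. Doubly exponential lower bounds go back to Mayr and Meyer \cite{MM} and to Bayer and Stillman \cite{BS}. The best published rate known to us is that of Yap \cite{Yap}, whose construction squares the degree at the cost of two variables, giving an exponent of about $(\sqrt2)^{\,n}$. Mayr and Ritscher \cite{MR} gave versions for Gr\"obner bases that depend on the dimension. Since $\lambda>\sqrt2$, our Jacobian ideals improve Yap's rate for arbitrary ideals over $\C$. Ideals of curves with regularity of order $d^{n-1}$ were found by Caviglia \cite{Cav} for $n=3$ and by Chardin and Fall \cite{CF} in general. The second theorem shows that singular schemes of hypersurfaces reach this order too.

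The lower bounds rest on two constructions. Proposition \ref{prop:real} places a prescribed linear system inside the Jacobian syzygies of a hypersurface. Lemma \ref{lem:arc} uses a plane curve germ to produce a power $u^{k^2}$ with the help of three variables, one of which occurs only to bounded degree. We do not close the gap between the rates $1.521\ldots$ and $1.618\ldots$, and the exact exponent in Question \ref{q:main} is not determined here for $s\geq3$.

\section{Basic definitions and an upper bound for the regularity}
The results of this section hold for any homogeneous ideal, so here we write $S=\C[x_1,\ldots,x_N]$, with irrelevant ideal $\mm$.

\subsection{Regularity and general linear sections}\label{ss:basic}
For a finitely generated graded module $M$,
\[
\reg M=\max\{q+j \mid H^q_\mm(M)_j\neq0\},
\]
and the $p$-th module in a minimal free resolution of $M$ is generated in degrees at most $\reg M+p$, see \cite[Chapter 4]{Eis}.

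Let $M=S/I$, choose general coordinates, and put $M_j=M/(x_{j+1},\ldots,x_N)M$. The kernel of $x_j$ on $M_j$ has finite length, which we call $\kappa_j$. The long exact sequence of local cohomology for multiplication by $x_N$ gives the standard inequality
\begin{equation}\label{eq:sat}
\reg S/I^{\rm sat}\leq\reg M_{N-1}.
\end{equation}
We also need the following estimate, which is essentially in \cite{CS}:
\begin{equation}\label{eq:kappa}
\kappa_{m+1}\leq\prod_{j=1}^m(\reg M_j+1).
\end{equation}
To see it, let $H=H^0_\mm(M_{j+1})$. The module $U=H/x_{j+1}H$ has length $\kappa_{j+1}$. It embeds in $H^0_\mm(M_j)$, because $x_{j+1}$ is regular on $M_{j+1}/H$. So $U$ is killed by $x_j^{\reg M_j+1}$, and the kernel of $x_j$ on $U$ has length at most $\kappa_j$. Hence $\kappa_{j+1}\leq(\reg M_j+1)\kappa_j$, and $\kappa_1\leq1$.

\subsection{Annihilators of local cohomology}
We bound the regularity by first finding annihilators of local cohomology, an approach in the spirit of \cite{Cha}. Fix $c\geq2$ and $d\geq1$, and put
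\[
D_i=d\quad(1\leq i\leq c+1),\qquad D_i=D_1D_2\cdots D_{i-2}\quad(i\geq c+2).
\]
This sequence is nondecreasing, and $D_i=D_{i-1}D_{i-2}$ for $i\geq c+3$. Therefore
\begin{equation}\label{eq:D}
D_{c+1+s}=d^{\,cF_s+F_{s-1}}\qquad(s\geq1).
\end{equation}
By convention the unit ideal has infinite height.

\begin{thm}\label{thm:upper}
Let $I\subset S$ be a proper homogeneous ideal of height at least $\min\{c,N\}$, generated in degrees at most $d$, and let $M=S/I$. There is a constant $C$ depending only on $N$ such that:
\begin{enumerate}
\item for $1\leq i<N$, the forms of degree at most $CD_{i+1}$ which kill $H^q_\mm(M)$ for all $q<N-i$ generate an ideal of height at least $i$;
\item $\reg M\leq CD_N$.
\end{enumerate}
\end{thm}

\begin{proof}
The case $N=1$ is clear. By induction on $N$, we have $\reg M_j\ll D_j$ for $j<N$ in general coordinates.

We prove (1) by induction on $i$. For $i\leq c$ the generators of $I$ suffice. Let $i\geq c+1$, and put $m=i-2\geq1$ and $k=N-m\geq3$. Consider the subring $A=\C[x_{m+1},\ldots,x_N]$, with irrelevant ideal $\nn$, and the Koszul homology
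\[
H_p=H_p(x_{m+1},\ldots,x_N;M)=\operatorname{Tor}^A_p(M,\C).
\]
As the coordinates are general, $x_N,\ldots,x_{m+1}$ is a regular sequence on $M$ locally away from $\mm$. Thus $H_p$ has finite length for $p\geq1$. Also $H^q_\nn(M)$ is supported at $\mm$ for $q<k$, which gives $H^q_\nn(M)=H^q_\mm(M)$ in that range.

Let $L_\bullet$ be the minimal graded free resolution of $M$ over $A$. The module $L_0$ may have infinite rank, but $\rank L_p=\len H_p$ is finite for $p\geq1$. So the matrix of $\phi:L_1\to L_0$ has finitely many nonzero entries. We bound its rank and its degrees.

\medskip
\noindent{\it The rank of $\phi$.} Let $H'_p$ be the Koszul homology of $M$ on $x_{m+2},\ldots,x_N$. There are exact sequences
\[
0\to H'_p/x_{m+1}H'_p\to H_p\to(0:_{H'_{p-1}}x_{m+1})\to0.
\]
For $p\geq1$ the module $H'_p$ has finite length, so the kernel and cokernel of $x_{m+1}$ on it have equal length. With \eqref{eq:kappa} this gives
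\[
r:=\rank\phi=\sum_{p\geq1}(-1)^{p-1}\len H_p=\kappa_{m+1}\ll D_1\cdots D_{i-2}.
\]

\noindent{\it The degrees in $\phi$.} Put $\bar S=S/\nn S$. The module $H_1=\ker(I\otimes\bar S\to\bar S)$ is a quotient of the module of syzygies among the images in $\bar S$ of the generators of $I$. So it is generated in degrees at most $\max\{d,\reg M_m+2\}\ll D_m$.

Let $\mathfrak a$ be the ideal given by (1) for the index $m$. It kills $H^q_\mm(M)$ for $q<k$. Since the $H_p$ with $p\geq1$ have finite length, the two spectral sequences for the local cohomology of the Koszul complex give a filtration of $H_1$ by subquotients of the modules
\[
H_{q+1}\bigl(x_{m+1},\ldots,x_N;H^q_\mm(M)\bigr),\qquad 0\leq q<k.
\]
Hence $\mathfrak a^kH_1=0$. In general coordinates $\bar S/\mathfrak a\bar S$ has finite length. As $\mathfrak a$ is generated in degrees $\ll D_{m+1}$, the ideal $\mathfrak a\bar S$ contains all forms of some degree $\ll D_{m+1}$. It follows that the top degree of $H_1$, and with it the degree of every entry of $\phi$, is $\ll D_{m+1}=D_{i-1}$.

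\medskip
\noindent{\it The annihilators.} Let $Z=\ker\phi$. Then
\[
H^q_\mm(M)=H^q_\nn(M)\simeq H^{q+2}_\nn(Z)\qquad\text{for }q<k-2=N-i.
\]
If $r=0$ these modules vanish. Otherwise choose $r$ independent rows of $\phi$; they also have kernel $Z$. Let $\Delta_\sigma$ be their nonzero maximal minors, indexed by sets $\sigma$ of columns, and let $g$ be the greatest common divisor of these minors.

Over the fraction field of $A$, consider the projection of $L_1$ onto $Z$ along the coordinates in $\sigma$. By Cramer's rule its nonzero entries have the form $\pm\Delta_\tau/\Delta_\sigma$. Multiplying by $\Delta_\sigma/g$ gives an $A$-linear map $L_1\to Z$ whose restriction to $Z$ is multiplication by $\Delta_\sigma/g$. Since $L_1$ is free, $\Delta_\sigma/g$ kills $H^{q+2}_\nn(Z)$ for $q+2<k$. These forms have no common factor, and their degrees are $\ll D_1\cdots D_{i-1}=D_{i+1}$, with a constant $C$ independent of the coordinates.

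Let $Y\subseteq\C^N$ be the zero set of the ideal in (1) for this $C$. We have shown that a general linear projection to $\C^k$ maps $Y$ into a set of dimension at most $k-2$. The image under a general projection has dimension $\min\{\dim Y,k\}$. So $\dim Y\leq k-2=N-i$, which proves (1).

\medskip
For (2), let $J=I^{\rm sat}$. By \eqref{eq:sat}, $\reg J\ll D_{N-1}$, so it remains to bound the top degree of $J/I=H^0_\mm(M)$. By (1) with $i=N-1$, this module is killed by a regular sequence $\cc$ of $N-1$ forms of degrees $\ll D_N$. Let $L\to J$ be the map from a free module given by the generators of $I$. Tensor this two-term complex with the Koszul complex of $\cc$ to obtain a complex $E_\bullet$.

We have $H_0(E_\bullet)=J/I$, and all the homology of $E_\bullet$ is killed by $\cc$, so has dimension at most one. The spectral sequences for the local cohomology of $E_\bullet$ then show that $J/I$ is filtered by subquotients of the modules $H^q_\mm(E_q)$. Each $E_q$ is a sum of copies of $J$ and $S$ with shifts $\ll D_N$, and (2) follows.
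\end{proof}

\begin{cor}\label{cor:upper}
For $1\leq s\leq n-2$ we have $\rho_{n,s}(d)\ll d^{(n-s)F_s+F_{s-1}}$. In particular $\reg M(f)\ll d^{F_n}$ for every reduced hypersurface in $\PP^n$, $n\geq3$.
\end{cor}
\begin{proof}
Take $I=J_f$, $N=n+1$ and $c=n-s$, and use \eqref{eq:D}. For the last claim note that $2F_{n-2}+F_{n-3}=F_n$.
\end{proof}

\section{On hypersurfaces singular along a linear space in $\PP^n$}
The generators of a Jacobian ideal cannot be chosen independently. We get around this by perturbing a Fermat polynomial with a term of very high order. The derivatives in the normal directions then define a simple Artinian algebra, and the remaining derivatives define a linear system over it.

Write $n=s+h$ with $s\geq1$ and $h\geq2$. Use affine coordinates $w=(w_1,\ldots,w_s)$ and $z=(z_1,\ldots,z_h)$ on the chart $x_0=1$. Fix $e\geq2$ and put
\[
\BB=\C[w,z]/(z_1^e,\ldots,z_h^e).
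\]
For $\psi\in\C[w,z]$ let
\[
\psi^\flat=(2he-3e-1)\psi+\sum_iz_i\,\partial\psi/\partial z_i.
\]
This operation multiplies each $z$-homogeneous component of $\psi$ by a positive integer depending only on its degree. Define
\[
\KK(\psi)=\Bigl\{(g_0,\ldots,g_s)\in\BB^{s+1}\ \Big|\ g_0\psi^\flat+\sum_{j=1}^sg_j\frac{\partial\psi}{\partial w_j}=0\text{ in }\BB\Bigr\}.
\]

\begin{prop}\label{prop:real}
For every $d\geq3he+\deg\psi$ there is a form $f$ of degree $d$ such that:
\begin{enumerate}
\item $V(f)$ is singular exactly along the linear space $\{z=0\}\simeq\PP^s$;
\item the $\BB$-module $\KK(\psi)$ is generated by vectors of polynomials of degree at most $\reg M(f)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\Omega=(z_1\cdots z_h)^{2e}$. Homogenize $\sum z_i^{3e+1}+\Omega\psi$ to degree $d$, and add a general form of degree $d$ in the ideal $(z)^{3he}$. Call the result $f$. It is a general member of a linear system with base locus $\{z=0\}$, and it lies in $(z)^2$, so Bertini's theorem gives (1). On the affine chart $f$ becomes
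\[
f^\circ=\sum_iz_i^{3e+1}+\Omega\psi+\eta,\qquad\eta\in(z)^{3he}.
\]

The syzygies among the partials of $f$ are generated by vectors with entries of degree at most $\reg M(f)+3-d$. Dehomogenize, and use the Euler relation to replace $\partial f/\partial x_0$ by $f^\circ$. This raises degrees by at most one. So the syzygies among
\begin{equation}\label{eq:gens}
f^\circ,\qquad\partial f^\circ/\partial w_j,\qquad\partial f^\circ/\partial z_i
\end{equation}
are generated by vectors of degree at most $\reg M(f)$. By flatness the same vectors generate the syzygies over $\widehat S=\C[w][[z]]$.

Let $\cc\subset\widehat S$ be generated by the $\partial f^\circ/\partial z_i$. We have
\[
\partial f^\circ/\partial z_i=(3e+1)z_i^{3e}+\epsilon_i,\qquad\epsilon_i\in(z)^{2he-1},\qquad 2he-1>3e.
\]
The $z$-adic initial forms are a regular sequence, so the associated graded ring of $\widehat S/\cc$ is $\C[w,z]/(z_1^{3e},\ldots,z_h^{3e})$. Thus $\widehat S/\cc$ is free over $\C[w]$ on the monomials in $z$ with all exponents below $3e$. Moreover $(z)^{3he-1}\subseteq\cc$, since $3he-1>h(3e-1)$.

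Modulo $\cc$, the monomial $z_i^e\Omega$ is a scalar multiple of $\epsilon_i\prod_{j\neq i}z_j^{2e}$. This has order at least $2he-1+2(h-1)e\geq3he-1$, so $z_i^e\Omega\in\cc$. Multiplication by $\Omega$ therefore defines a map $\BB\to\widehat S/\cc$. It sends the monomial basis of $\BB$ to distinct basis elements, so it is injective. Finally,
\[
(3e+1)f^\circ\equiv-\Omega\psi^\flat,\qquad
\frac{\partial f^\circ}{\partial w_j}\equiv\Omega\frac{\partial\psi}{\partial w_j}\pmod\cc,
\]
where the first congruence comes from subtracting $\sum z_i\,\partial f^\circ/\partial z_i$. Hence taking the first $s+1$ coordinates of a syzygy of \eqref{eq:gens}, and rescaling the first by a constant, maps the syzygies over $\widehat S$ onto $\KK(\psi)$. This proves (2).
\end{proof}

\begin{thm}\label{thm:line}
Let $n\geq3$, $k\geq2$ and $d\geq4(n-1)^2k$. There is a hypersurface of degree $d$ in $\PP^n$, singular exactly along a line, with
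\[
\reg M(f)\geq k^{n-1}-2k.
\]
\end{thm}

\begin{proof}
Take $s=1$, $w_1=t$, $h=n-1$ and $e=hk$. The ring
\[
O=\C[z]/(z_2^k-z_1^k,\ldots,z_h^k-z_1^k)
\]
is the coordinate ring of a reduced set $\Gamma$ of $k^{h-1}$ points, which we normalize by $z_1=1$. Evaluation $O_j\to\C^\Gamma$ is bijective for $j\geq(h-1)(k-1)$, and in particular for $j\geq e-2$. Choose a linear form $\ell(z)$ with distinct values on $\Gamma$, and put
\[
\omega=\prod_{i=2}^h\frac{z_i^e-z_1^e}{z_i^k-z_1^k},\qquad\mu=\ell-t^kz_1,\qquad\psi=\omega\mu^2.
\]
Then $\deg\psi=(h-1)^2k+2k+2\leq h^2k$, so Proposition \ref{prop:real} applies.

Cancelling one factor at a time in the regular sequence $z_1^e,z_2^e-z_1^e,\ldots,z_h^e-z_1^e$ gives $\BB/\operatorname{ann}(\omega)=O[t]/(z_1^e)$. Since $\psi$ is homogeneous in $z$, we have $\psi^\flat=a\psi$ for a positive integer $a$. Thus $g=(g_0,g_1)$ lies in $\KK(\psi)$ if and only if
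\[
\mu\cdot\bigl(a\mu g_0-2kt^{k-1}z_1g_1\bigr)=0\quad\text{in }O[t]/(z_1^e).
\]
Let $q(g)\in O_{e-1}[t]$ be the component of $z$-degree $e-1$ of the second factor. For $g\in\KK(\psi)$ we get $\mu\,q(g)=r(t)z_1^e$ in $O[t]$ for some $r\in\C[t]$. That is,
\[
\bigl(\ell(p)-t^k\bigr)\,q(g)(p)=r(t)\qquad\text{for all }p\in\Gamma.
\]
If $q(g)\neq0$, then $r$ is a nonzero multiple of $r_0=\prod_{p\in\Gamma}(\ell(p)-t^k)$, which has degree $k^h$. In that case $\deg_tq(g)\geq k^h-k$, so $\deg_tg\geq k^h-2k$.

The map $q$ is not zero on $\KK(\psi)$: take $g_0=0$, and let $g_1$ be homogeneous of $z$-degree $e-2$ with values $r_0/(\ell(p)-t^k)$ on $\Gamma$. Since $q$ is $\C[t]$-linear, it is nonzero on the product of a monomial in $z$ with one of the generators in Proposition \ref{prop:real}. That product has $t$-degree at most $\reg M(f)$.
\end{proof}

\begin{cor}
If $s\in\{1,2\}$ and $n\geq s+2$, then $\rho_{n,s}(d)\asymp d^{n-1}$ as $d\to\infty$.
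\end{cor}
\begin{proof}
In both cases the exponent in Corollary \ref{cor:upper} is $n-1$. For the lower bound take $k=\lfloor d/(4(n-1)^2)\rfloor$ in Theorem \ref{thm:line}.
\end{proof}

\begin{rk}
When $\dim\Sigma=1$, \eqref{eq:sat} and Theorem \ref{thm:upper} show that the saturation of $J_f$ has regularity $\ll d$. For large $d$, the regularity in the examples just used is therefore the top degree of $H^0_\mm(M(f))$, and $st(f)=\reg M(f)+1$. So the largest stability threshold of a hypersurface singular along a curve also has order $d^{n-1}$.
\end{rk}

\section{Doubly exponential regularity of $M(f)$ for normal hypersurfaces in $\PP^n$}

\begin{thm}\label{thm:main}
Let $s\geq1$, $c\geq0$ and $n=s+c+4$. For every large $d$ there is a normal hypersurface of degree $d$ in $\PP^n$, singular exactly along a linear space of dimension $s$, with
\[
\reg M(f)\gg d^{\,G_s\max\{1,c\}}.
\]
\end{thm}

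We will build a linear system of low degree which forces two of its unknowns to differ by a very high power of a variable $t$, and then apply Proposition \ref{prop:real}. As in \cite{MM,Yap}, each stage of the system calls the previous stage as a subroutine. As in \cite{MR}, the variables that account for the codimension are spent first, to enlarge the initial power.

\subsection{Linear systems that compute powers}
All linear systems below have zero right-hand side. A system over a ring $R$, with two distinguished unknowns $p$ and $q$, \emph{computes $g$ modulo an ideal $\mathfrak b$} if
\begin{itemize}
\item some solution has $(p,q)=(1,g)$, and
\item every solution has $q-gp\in\mathfrak b$.
\end{itemize}
This property is preserved by flat ring maps $R\to R'$, because the solutions over $R$ generate those over $R'$.

The first lemma is a form of the chain of binomials in the Masser-Philippon example \cite{Br} and in \cite{Cav,CF}.

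\begin{lem}\label{lem:chain}
Let $r\geq2$, let $k_2,\ldots,k_r$ be positive integers, and let $A>k_2+\cdots+k_r$. Put $N_i=\sum_{2\leq j<i}(k_j-1)$. In the ring $\C[u,X_1,\ldots,X_r]/(X_1^A,\ldots,X_r^A)$ let
\[
I=(X_2-uX_1)+(X_1^{k_i-1}X_{i+1}-X_i^{k_i}\mid2\leq i<r).
\]
The linear equation expressing $X_1^{N_r}(pX_r^{k_r}-qX_1^{k_r})\in I$ computes $u^{k_2\cdots k_r}$ modulo $(X_1,\ldots,X_r)$.
\end{lem}
\begin{proof}
Put $u_2=u$ and $u_{i+1}=u_i^{k_i}$. If $X_1^{N_i}(X_i-u_iX_1)\in I$, then
\[
X_1^{N_i}(X_i^{k_i}-u_{i+1}X_1^{k_i})\in I,
\]
and for $i<r$ this gives $X_1^{N_{i+1}}(X_{i+1}-u_{i+1}X_1)\in I$. By induction $(1,u_{r+1})$ extends to a solution. Conversely, the substitution $X_i=u_iX_1$ kills $I$. It turns any solution into the relation $X_1^{N_r+k_r}(pu_{r+1}-q)=0$ in $\C[u,X_1]/(X_1^A)$, where $N_r+k_r<A$.
\end{proof}

The next lemma is the source of the rate $\lambda$. With $r=3$, Lemma \ref{lem:chain} produces $u^{k^2}$ from high powers of three variables. We now produce it from high powers of only two. The third variable $W$ occurs to bounded degree, so it can later be replaced by the highest power already computed.

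\begin{lem}\label{lem:arc}
Let $k\geq2$ be even, let $A\geq32k$, and let $R=\C[u,X,Y,W]/(X^A,Y^A)$. There is a linear system over $R$ which computes $u^{k^2}$ modulo $(X,Y,W)$. Its size is fixed, and its coefficients are fixed polynomials in $u,X,Y,W,X^{k/2},Y^{k/2}$, independent of $k$ and $A$.
\end{lem}

\begin{proof}
Let $\Lambda=\C[u,\alpha,\beta]$, $\nn=(\alpha,\beta)$ and $\gamma=\beta+u\alpha$. Make $\Lambda$ an algebra over $\C[u,X,Y,W]$ by
\[
W=\alpha,\qquad X=\alpha\beta,\qquad Y=\beta\gamma.
\]
Since $\beta^2=Y-uX$, it is generated as a module by $1$ and $\beta$. Fix a finite presentation of this module. It turns linear equations in $\bar\Lambda=\Lambda/(X^A,Y^A)$ into linear equations over $R$. So we may write our system in $\bar\Lambda$, with $p,q\in R$ and all other unknowns in $\bar\Lambda$. We use the same letters for lifts to $\Lambda$, and note that $(X^A,Y^A)\subseteq\nn^{2A}$.

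For $j\in\{k,5k,8k\}$ consider the conditions
\begin{align*}
\mathsf Z_j(a,b):\quad&aY^j=bX^j,\\
\mathsf N_j(v,a):\quad&\mathsf Z_j(a,b),\ \ \mathsf Z_j(a',b'),\ \ aY^{j/2}-vX^j=\alpha a'\quad\text{for some }b,a',b'.
\end{align*}
They have the following properties.
\begin{enumerate}
\item[(Z)] $\mathsf Z_j(h\alpha^j,h\gamma^j)$ holds for all $h\in\Lambda$. Conversely, $\mathsf Z_j(a,b)$ implies that $(a,b)\equiv h(\alpha^j,\gamma^j)$ modulo $\nn^A$ for some $h$.
\item[(N)] $\mathsf N_j(v,h\alpha^j)$ holds if $h\equiv v$ modulo $\alpha$. Conversely, $\mathsf N_j(v,a)$ implies that $a\equiv h\alpha^j$ modulo $\nn^A$ for some $h$ congruent to $v$ modulo $\nn$.
\end{enumerate}
Indeed, $\mathsf Z_j(a,b)$ gives $\beta^j(a\gamma^j-b\alpha^j)\in\nn^{2A}$. As $2j<A$, the components of $(a,b)$ of degree less than $A$ in $\alpha,\beta$ satisfy $a\gamma^j=b\alpha^j$ exactly. Since $\alpha$ and $\gamma$ are coprime, (Z) follows. The first part of (N) holds because $Y^{j/2}\equiv\beta^j$ modulo $\alpha$. For the second part, apply (Z) to $a$ and $a'$, and compare the coefficients of $\alpha^j\beta^j$ in the last equation of $\mathsf N_j$.

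Our system consists of $\mathsf N_{5k}(p,a_1)$, $\mathsf N_{8k}(q,a_2)$, $\mathsf Z_k(a_3,b_3)$ and
\begin{equation}\label{eq:arc}
a_1X^k-a_2=\beta a_3-\alpha^2b_3+a_4X^{3k}.
\end{equation}
Put $\Theta=\alpha^k\beta-\alpha^2\gamma^k$, and give $u,\alpha,\beta$ the weights $0,1,2$. The component of $\Theta$ of lowest weight is $\alpha^k(\beta-u^k\alpha^2)$. So the curve $\Theta=0$ has a branch $\beta=u^k\alpha^2+\cdots$, and \eqref{eq:arc} compares $\alpha^{6k}\beta^k$ with $\alpha^{8k}$ along this branch.

\medskip
Consider any solution, and let $p_0,q_0\in\C[u]$ be the residues of $p,q$ modulo $(X,Y,W)$. The monomial $X^{3k}$ and all monomials in $\nn^A$ have weight greater than $8k$. By (Z), (N) and \eqref{eq:arc}, there is $h\in\Lambda$ with
\[
h\Theta=p_0\alpha^{6k}\beta^k-q_0\alpha^{8k}+(\text{terms of weight}>8k).
\]
So $p_0\alpha^{6k}\beta^k-q_0\alpha^{8k}$ is either zero or the lowest weight component of $h\Theta$. In both cases it is divisible by $\beta-u^k\alpha^2$, and hence $q_0=u^{k^2}p_0$.

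\medskip
It remains to find a solution with $(p,q)=(1,u^{k^2})$. Let $J=(\Theta,X^{3k},\alpha^{8k+1})\subset\Lambda$. Call a monomial $\alpha^i\beta^j$ \emph{admissible} if $i+j\geq7k$ and $j<4k$; this forces $i>3k$. For an admissible monomial with $1\leq j<3k$ we have
\begin{equation}\label{eq:reduce}
\alpha^i\beta^j\equiv\alpha^{i-k+2}\beta^{j-1}\gamma^k=\sum_{l=0}^k\binom klu^{k-l}\alpha^{i+2-l}\beta^{j-1+l}\pmod\Theta.
\end{equation}
The $l$-th monomial on the right is admissible, of degree $i+j+1$ and weight $i+2j+l$.

Every admissible monomial of weight greater than $8k$ lies in $J$. Indeed, if $j\geq3k$ it is divisible by $X^{3k}$. If $j=0$ or $i+j>12k$ it is divisible by $\alpha^{8k+1}$. The other cases follow from \eqref{eq:reduce} by descending induction on the degree.

For $1\leq j\leq k$ the monomial $\alpha^{8k-2j}\beta^j$ is admissible of weight $8k$. So only the term $l=0$ of \eqref{eq:reduce} survives modulo $J$, and
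\[
\alpha^{8k-2j}\beta^j\equiv u^k\alpha^{8k-2(j-1)}\beta^{j-1}\pmod J.
\]
Applying this $k$ times gives $h_1,h_2,h_3\in\Lambda$ with
\[
\alpha^{5k}X^k=(u^{k^2}+\alpha h_1)\alpha^{8k}+h_2\Theta+h_3X^{3k}.
\]
Take $a_1=\alpha^{5k}$, $a_2=(u^{k^2}+\alpha h_1)\alpha^{8k}$, $(a_3,b_3)=h_2(\alpha^k,\gamma^k)$ and $a_4=h_3$. By (Z) and (N) this is the required solution.
\end{proof}

\subsection{Iterating the construction}
Fix $c\geq0$ and $m\geq0$. Let $\delta\geq2$ run through the powers of two, put $e=(c+1)\delta$, and let
\[
Q=\C[t,y_1,\ldots,y_m,x_1,\ldots,x_c]/(x_1^e,\ldots,x_c^e).
\]
From now on, ``bounded'' and $\ll$ refer to constants depending only on $c$ and $m$.

\begin{definition}
A submodule of $Q^r$ is \emph{definable} if it is a coordinate projection of the kernel of a matrix of bounded size with entries of degree $\ll\delta$. An element $g\in Q$ is \emph{available modulo} an ideal $\qq$ if
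\[
\{(p,q)\in Q^2\mid q-gp\in\qq\}
\]
is definable.
\end{definition}

These are properties of families, with uniform constants. They are quantitative versions of the positive primitive conditions used in the model theory of modules \cite{Prest}.

\begin{lem}\label{lem:compose}
Let $\qq$ be a definable ideal. Let $\qq'$ be generated by $\qq$ and a bounded number of elements available modulo $\qq$.
\begin{enumerate}
\item Polynomials of degree $\ll\delta$ are available modulo $\qq$. So are the sum and the product of two available elements.
\item The ideal $\qq'$ is definable, and elements available modulo $\qq$ are available modulo $\qq'$.
\item Suppose that a system of bounded size over $Q/\qq$, with coefficients available modulo $\qq$, computes $g$ modulo $\qq'/\qq$. Then $g$ is available modulo $\qq'$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider a system of congruences modulo $\qq$, of bounded size, whose coefficients are available or have degree $\ll\delta$. Replace each product $gv$ of an available coefficient and an unknown by a new unknown $v'$, and append the equations defining $v'-gv\in\qq$. Express each remaining congruence through the equations defining $\qq$. This shows that the module of solutions, and every coordinate projection of it, is definable.

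All the modules in (1) and (2) are visibly of this form. In (3), the pairs with $q-gp\in\qq'$ are exactly the pairs $(p,q'+b)$, where $(p,q')$ extends to a solution modulo $\qq$ and $b\in\qq'$.
\end{proof}

\begin{prop}\label{prop:power}
There is an integer $E\gg\delta^{\,G_{m+1}\max\{1,c\}}$ such that $t^E$ is available modulo $(x_1,\ldots,x_c,y_1,\ldots,y_m)$.
\end{prop}

\begin{proof}
In this proof $j$ and $k$ denote powers of two, including $1$. Put $D=\delta^{\max\{1,c\}}$ and $\qq_0=(x_1,\ldots,x_c)$.

For $v\in\{t,y_1,\ldots,y_m\}$ and $j\leq D$, the power $v^j$ is available modulo $\qq_0$. This is clear if $c\leq1$. If $c\geq2$, write $j=k_1\cdots k_c$ with all $k_i\leq\delta$. Then apply Lemma \ref{lem:chain} with $u=v^{k_1}$, $X_i=x_i$ and $A=e$, followed by flat base change to $Q$ and Lemma \ref{lem:compose}.

Define powers of two $A_i\leq B_i\leq P_i$ by $(A_0,B_0,P_0)=(1,1,D)$ and
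\begin{equation}\label{eq:rec}
A_{i+1}=B_i/A_i,\qquad B_{i+1}=P_i,\qquad P_{i+1}=P_iK_i^2,
\end{equation}
where $K_i=\max\{1,A_i/32\}$. With the convention $y_{-1}=y_0=0$, put
\[
\qq_i=\qq_0+(y_1,\ldots,y_{i-2})+(y_{i-1}^{A_i},y_i^{B_i})\qquad(0\leq i\leq m).
\]
We claim that $\qq_i$ is definable and that the following are available modulo $\qq_i$:
\begin{enumerate}
\item[(a)] $y_{i-1}^j$ and $y_i^j$, for all $j$;
\item[(b)] $v^j$, for $v\in\{t,y_{i+1},\ldots,y_m\}$ and $j\leq P_i$.
\end{enumerate}
This holds for $i=0$. Assume it for some $i<m$, and put
\[
X=y_{i-1},\qquad Y=y_i^{B_i/A_i},\qquad W=y_{i+1}^{P_i}.
\]
These elements are available modulo $\qq_i$, and $\qq_{i+1}=\qq_i+(X,Y,W)$. By Lemma \ref{lem:compose}, $\qq_{i+1}$ is definable and (a) holds for $i+1$; note that $y_{i+1}^j\in\qq_{i+1}$ for $j\geq P_i$.

For (b), let $v\in\{t,y_{i+2},\ldots,y_m\}$. Since $P_i\geq2$, every power of two up to $P_{i+1}$ has the form $jk^2$ with $j\leq P_i$ and $k\leq K_i$. If $k=1$ there is nothing to prove. Otherwise $A_i\geq32k$, and $i\geq2$ because $A_0=A_1=1$. With $u=v^j$, the ring
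\[
Q/\qq_i=\C[t,y_{i-1},\ldots,y_m]/(y_{i-1}^{A_i},y_i^{B_i})
\]
is free over $\C[u,X,Y,W]/(X^{A_i},Y^{A_i})$, since $u,X,Y,W$ are powers of four distinct variables. So the system of Lemma \ref{lem:arc} computes $v^{jk^2}$ modulo $(X,Y,W)$ over $Q/\qq_i$. Its coefficients are available modulo $\qq_i$ by (a), (b) and Lemma \ref{lem:compose}(1). Now Lemma \ref{lem:compose}(3) completes the induction. There are only $m$ stages, so all constants stay bounded.

If $A_m=1$, take $E=P_m$. Otherwise $m\geq2$, and we apply Lemma \ref{lem:chain} over $Q/\qq_m$ with
\[
r=2,\quad X_1=y_{m-1},\quad X_2=y_m^{B_m/A_m},\quad A=A_m,\quad k_2=A_m/2,\quad u=t^{P_m}.
\]
The base change is again flat and the coefficients are available, so we may take $E=A_mP_m/2$. In both cases Lemma \ref{lem:compose} shows that $t^E$ is available modulo $(x,y)$, and $E\asymp A_mP_m$.

By \eqref{eq:rec} we have $A_i\asymp D^{a_i}$, $B_i\asymp D^{b_i}$ and $P_i\asymp D^{p_i}$, where
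\[
(a_0,b_0,p_0)=(0,0,1),\qquad(a_{i+1},b_{i+1},p_{i+1})=(b_i-a_i,\ p_i,\ p_i+2a_i).
\]
This linear map has characteristic polynomial $\lambda^3-\lambda-2$, and $a_i+p_i$ equals $1,1,2$ for $i=0,1,2$. Hence $a_m+p_m=G_{m+1}$.
\end{proof}

\subsection{The hypersurfaces}
To finish, we store a whole matrix in the coefficients of one polynomial, modulo powers of auxiliary variables. This device goes back to Burch \cite{Burch} and Kohn \cite{Kohn}. We add some rows to the matrix in order to neutralize the unwanted partial derivatives.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $m=s-1$. Proposition \ref{prop:power} gives an $a\times b$ matrix $\Phi$ over $Q$, of bounded size and with entries of degree $\ll\delta$, such that two coordinates $(p,q)$ map $\ker\Phi$ onto
\[
\{(p,q)\in Q^2\mid q-t^Ep\in(x,y)\}.
\]
Regard the entries of $\Phi$ as polynomials. Let $\Psi$ be the matrix with $a'=a+sb$ rows and $b$ columns defined as follows. Its upper block is an antiderivative of $\Phi$ with respect to $t$. Its lower block is block diagonal, made of $b$ copies of the column $(1,y_1,\ldots,y_m)^{\mathsf T}$.

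Take $\delta$ large enough that $e>a'$. Introduce four variables $\xi_1,\xi_2,\zeta_1,\zeta_2$, and for $1\leq j\leq b$ and $1\leq i\leq a'$ put
\[
\sigma_j=\xi_1^{j-1}\xi_2^{b-j},\qquad\sigma_j^*=(\xi_1\xi_2)^{e-1}/\sigma_j,\qquad\tau_i=\zeta_1^{i-1}\zeta_2^{a'-i}.
\]
We apply Proposition \ref{prop:real} with $h=c+4$ and
\[
w=(t,y_1,\ldots,y_m),\qquad z=(x_1,\ldots,x_c,\xi_1,\xi_2,\zeta_1,\zeta_2),\qquad\psi=\sum_{i,j}\Psi_{ij}\,\tau_i\sigma_j^*.
\]
Here $3he+\deg\psi\leq C\delta$ for a constant $C$. Given a large $d$, let $\delta$ be the largest power of two with $C\delta\leq d$, and let $f$ be the resulting form of degree $d$. The singular locus of $V(f)$ is a linear space of dimension $s\leq n-4$, so $V(f)$ is normal.

The ring $\BB=Q[\xi,\zeta]/(\xi_1^e,\xi_2^e,\zeta_1^e,\zeta_2^e)$ is bigraded by the degrees in $\xi$ and in $\zeta$. Since $\psi$ is bihomogeneous, $\KK(\psi)$ is bigraded. The component of $\BB$ of bidegree $(b-1,0)$ is free over $Q$ on the $\sigma_j$. In $\BB$ the product $\sigma_j\sigma_{j'}^*$ is $(\xi_1\xi_2)^{e-1}$ if $j=j'$, and zero otherwise. So the component of $\KK(\psi)$ of this bidegree consists of the vectors $(g_0,g,g_1,\ldots,g_m)\in(Q^b)^{s+1}$ with
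\[
\Psi^\flat g_0+\frac{\partial\Psi}{\partial t}\,g+\sum_{l=1}^m\frac{\partial\Psi}{\partial y_l}\,g_l=0,
\]
where $\Psi^\flat$ is the matrix of coefficients of $\psi^\flat$. The lower block of $\Psi^\flat$ is a positive multiple of that of $\Psi$. The rows coming from the entries $1$ therefore give $g_0=0$, and then the rows coming from the entries $y_l$ give $g_l=0$. The remaining equation is $\Phi g=0$. Thus this component is $\ker\Phi$.

It is spanned over $Q$ by the components of bidegree $(b-1,0)$ of the generators of $\KK(\psi)$ multiplied by monomials in $\xi$. By Proposition \ref{prop:real}, $\ker\Phi$ is then generated by vectors of $t$-degree at most $\reg M(f)$. Some element of $\ker\Phi$ has $p=1$, so one of these generators has $p|_{x=y=0}\neq0$. For that generator $q|_{x=y=0}=t^Ep|_{x=y=0}$ has degree at least $E$. Hence
\[
\reg M(f)\geq E\gg d^{\,G_s\max\{1,c\}}.\qedhere
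\]
\end{proof}

\begin{ex}
For $n\geq s+5$, our results give the following exponents of $d$ in the bounds for $\rho_{n,s}(d)$.
\[
\begin{array}{c|cccccc}
s&1&2&3&4&5&6\\ \hline
\text{lower}&n-1&n-1&2n-14&3n-24&4n-36&7n-70\\
\text{upper}&n-1&n-1&2n-5&3n-10&5n-22&8n-43
\end{array}
\]
For small $n$ an entry further to the left may give the better lower bound, since $\rho_{n,s}$ increases with $s$.
\end{ex}

\noindent{\bf Closing Remarks and Questions}:
The proofs of Lemmas \ref{lem:chain} and \ref{lem:arc} and of Proposition \ref{prop:power} work over any field. Characteristic zero enters the lower bounds only in the passage to hypersurfaces. We leave two questions open. The first is whether the exponent of $\rho_{n,5}(d)$ is $5n+O(1)$; this is the first case where the leading coefficients in the table differ. The second is the exact rate at which the exponent of $\rho_{n,n-2}(d)$ grows with $n$. We have placed it between $1.521\ldots$ and $1.618\ldots$, and we do not know whether either value is correct for complex hypersurfaces.

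\end{document}
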